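# Gluing orbits versus specification: a structure theorem and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a topologically mixing homeomorphism with the gluing-orbit property must have the specification property. It must if it is entropy expansive. It need not if it is only asymptotically entropy expansive: we construct a counterexample and realize it as a compact invariant set of a $C^\infty$ diffeomorphism. This answers a question of Antunes, Carvalho, Cordeiro and Cueto. The positive result is part of a structure theorem: an entropy-expansive homeomorphism has the gluing-orbit property if and only if it has specification relative to a minimal rotation of a compact group. This extends Sun's classification from zero to positive entropy. We also characterize the gluing-orbit property of the induced map on the hyperspace.

## 1. Introduction

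Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$, and $B(x,r)$ is an open ball. For an interval $I\subset\mathbb Z$, put
$$d_I(x,y)=\sup_{n\in I}d(f^nx,f^ny).$$

The map $f$ has the **gluing-orbit property** (*gluing*, for short) if for every $\varepsilon>0$ there is $M=M(\varepsilon)$ with the following property. Given segments $(x_i,n_i)\in X\times\mathbb Z_{\ge0}$, $1\le i\le k$, there are $z\in X$ and gaps $t_i\in\{1,\dots,M\}$ such that
$$d_{[0,n_i]}(f^{s_i}z,x_i)\le\varepsilon,\qquad\text{where } s_1=0,\quad s_{i+1}=s_i+n_i+t_i .$$

An **$N$-spaced specification** is a finite list of pieces $(x_i,I_i)$, with $x_i\in X$, $I_i=[a_i,b_i]$ and $a_{i+1}-b_i\ge N$. It is **$\varepsilon$-traced** by $z$ if $d_{I_i}(z,x_i)\le\varepsilon$ for all $i$. The map has **specification** if for every $\varepsilon$ there is $N$ such that every $N$-spaced specification is $\varepsilon$-traced.

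Let $h^*(\varepsilon)$ be the supremum over $x$ of the topological entropy of $\{y:d_{[0,\infty)}(x,y)\le\varepsilon\}$. The map is **entropy expansive** if $h^*(\varepsilon)=0$ for some $\varepsilon>0$. It is **asymptotically entropy expansive** if $h^*(\varepsilon)\to0$ as $\varepsilon\to0$. Mixing and weak mixing are always meant topologically.

### The problem and previous results

Specification implies gluing and mixing. Bomfim and Varandas [BV] raised the converse problem for smooth systems. Antunes, Carvalho, Cordeiro and Cueto [ACCC, Question 1] ask whether every mixing homeomorphism with gluing has specification. They also point out that no classification of systems with gluing is available in positive entropy.

The best previous results that I know are these.

* Sun [S] proved that the zero-entropy systems with gluing are exactly the minimal rotations.
* Jung [J, Lemma 3.7] proved that a subshift with gluing is a union of finitely many cyclically permuted pieces, on which the return map has specification.
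* Mixing interval maps have specification, by Blokh [Bl].
* Gluing forces uniform hyperbolicity for flows that have it $C^1$-robustly, and for $C^1$-generic flows [BV].
* If the induced map $2^f$ on nonempty compact subsets has gluing, then $f$ is mixing and has gluing [ACCC].

### New results

A **phase decomposition** of $f$ consists of a compact metrizable abelian group $G$, an element $g$ whose multiples are dense, and sets $(X_\theta)_{\theta\in G}$ covering $X$, such that:

* the set $\{(x,\theta):x\in X_\theta\}$ is closed;
* $fX_\theta=X_{\theta+g}$;
* every point with dense orbit lies in exactly one $X_\theta$.

If $x\in X_\theta$, we call $\theta$ a *phase* of $x$. We write $|\theta|$ for the distance to $0$ in an invariant metric. A specification is **$(\theta,\delta)$-aligned** if every $x_i$ has a phase $\theta_i$ with $|\theta_i-\theta|<\delta$.

The sets $X_\theta$ must be allowed to overlap. For example, in the binary subshift in which any two 1's are at even distance, the fixed point has both phases in $\mathbb Z/2$. Thus $G$ is a generic factor, as studied in [HY].

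**Theorem A.** *Every homeomorphism with gluing has a phase decomposition with the following property. For all $k$ and $\varepsilon>0$ there are $\delta>0$ and $N$ such that, for every $\theta$, every $N$-spaced $(\theta,\delta)$-aligned specification with at most $k$ pieces is $\varepsilon$-traced by a point having a phase within $\varepsilon$ of $\theta$.*

*Moreover, $G$ is trivial if and only if $f$ is mixing, if and only if $f$ is weakly mixing.*

**Theorem B.** *If $f$ is entropy expansive and has gluing, then $\delta$ and $N$ in Theorem A can be chosen independently of $k$. Conversely, a homeomorphism with such a phase decomposition has gluing.*

*In particular, an entropy-expansive homeomorphism has specification if and only if it is weakly mixing and has gluing.*

**Theorem C.** *There are a volume-preserving $C^\infty$ diffeomorphism $F$ of $\mathbb T^{16}$ and a compact invariant set $\Lambda$ such that $F|_\Lambda$ is mixing and has gluing, but does not have specification.*

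Every $C^\infty$ diffeomorphism of a compact manifold is asymptotically entropy expansive [Bu]. So Theorem C answers the question of [ACCC] negatively, and shows that Theorem B does not extend to asymptotically entropy-expansive maps.

**Corollary D.**

1. *Let $F$ be a $C^1$ diffeomorphism of a closed manifold that is not $C^1$-approximated by diffeomorphisms with homoclinic tangencies. On every compact invariant set of $F$, mixing and gluing imply specification.*
2. *If $f$ is expansive and has gluing, then $G$ is finite, and $f^{\#G}$ has specification on each $X_\theta$.*
3. *The map $2^f$ has gluing if and only if $f$ is mixing and has gluing. It can have gluing without having specification.*

Part 1 gives a relatively open class of the kind requested in [BV, Question 1]. I do not know whether the set $\Lambda$ in Theorem C can be a whole manifold.

Theorem B contains Sun's classification for homeomorphisms. A zero-entropy map is entropy expansive. If some $X_\theta$ had two points, we could prescribe either of them freely along an $N$-spaced syndetic set of times $m$ with $|mg|<\delta$, which would give positive entropy. Hence each $X_\theta$ is a point, and $X$ is a factor of the rotation on $G$.

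## 2. Gluing two half-orbits

Write $D=d_{\mathbb Z}$, $D^-=d_{(-\infty,0]}$ and $D^+=d_{[0,\infty)}$. These metrics are lower semicontinuous on $X\times X$. Put
$$T_\varepsilon(x,y)=\{t\ge0:\text{ some }z\text{ has }D^-(z,x)\le\varepsilon\text{ and }D^+(f^tz,y)\le\varepsilon\}.$$
Such a point $z$ is a *witness*.

In Sections 2–4 we assume that $f$ has gluing. By compactness, $T_\varepsilon(x,y)$ always meets $[1,M(\varepsilon)]$. By Baire's theorem, a residual set of points has both $\alpha$-limit set and $\omega$-limit set equal to $X$.

The next lemma replaces Bertrand's synchronizing-word argument for subshifts [Be].

**Lemma 2.1.** *There is a residual set $\mathcal R\subset X\times X$ with the following property. For $(p,q)\in\mathcal R$ and $\eta>0$, there are open sets $U\ni p$ and $V\ni q$, an integer $t\ge1$ and a point $w$, such that for all $x\in U$ and $y\in V$ some point $z=x*y$ satisfies*
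$$D^-(z,x)\le\eta,\qquad d_{[0,t]}(z,w)\le\eta,\qquad D^+(f^tz,y)\le\eta .$$

*Proof.* Let $t$ range over $[1,M(\eta)]$, and let $w$ range over a finite set that is $\eta$-dense for $d_{[0,M(\eta)]}$. For each $(t,w)$, the pairs $(x,y)$ admitting such a $z$ form a closed set. These finitely many sets cover $X\times X$, so the union of their interiors is open and dense. Intersect these unions over $\eta=1,\frac12,\frac13,\dots$. ∎

## 3. Proof of Theorem A

Fix a point $o$ with $\alpha(o)=\omega(o)=X$. For a nonempty open set $W$, let
$$R(W)=\{n\ge0:W\cap f^{-n}W\ne\emptyset\}.$$
Let $R_k(W)$ be the $k$-fold sumset of $R(W)$, with $R_0(W)=\{0\}$.

**Lemma 3.1.** *For $k\ge0$ and $\varepsilon>0$, there are nonempty open sets $U,V\subset B(o,\varepsilon)$, an open set $W\ni o$ and an integer $t$ such that*
$$t+R_k(W)\subset T_\varepsilon(x,y)\subset R(B(o,2\varepsilon))\qquad(x\in U,\ y\in V).$$

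*Proof.* The second inclusion is automatic. For the first, the case $k=0$ follows from Lemma 2.1.

Suppose $(U,V,W,t)$ works for $(k,\varepsilon/2)$. Choose $B(u,2\eta)\subset U$ with $\eta\le\varepsilon/2$, and let $(U',V',t')$ work for $(0,\eta)$. Choose $a<b$ and an open set $W'$ with $o\in W'\subset W$ such that $f^aW'\subset V'$ and $f^bW'\subset B(u,\eta)$.

Let $x\in U'$, $n\in R(W')$ and $w\in W'\cap f^{-n}W'$. Let $z$ witness $t'\in T_\eta(x,f^aw)$. Then $f^mz\in U$ for $m=t'+b-a+n$. For $y\in V$ it follows that
$$m+t+R_k(W)\subset m+T_{\varepsilon/2}(f^mz,y)\subset T_\varepsilon(x,y).$$
So $(U',V,W',t+t'+b-a)$ works for $(k+1,\varepsilon)$. ∎

Let $b\mathbb Z$ be the Bohr compactification of $\mathbb Z$. The following is a form of Bogolyubov's classical argument.

**Lemma 3.2.** *For every nonempty open $W$, the set $R_2(W)$ contains all sufficiently large integers in some neighbourhood of $0$ in $b\mathbb Z$.*

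*Proof.* Gluing gives a forward orbit that visits a compact subset of $W$ with bounded gaps. Hence some invariant probability measure $\mu$ has $\mu(W)>0$. Write
$$c(n)=\mu(W\cap f^{-n}W)=\int\xi^n\,d\nu(\xi),$$
where $\nu$ is a finite positive measure on the unit circle. Then $\nu(\{1\})\ge\mu(W)^2$. By dominated convergence,
$$\frac1L\sum_{h=1}^Lc(h)c(n-h)\longrightarrow\sum_\xi\nu(\{\xi\})^2\xi^n$$
uniformly in $n$. The limit extends continuously to $b\mathbb Z$ and is positive at $0$. So, for some fixed $L$, the left side is positive for all integers $n$ in a neighbourhood of $0$. If also $n\ge L$, then $n\in R_2(W)$. ∎

### The group

Let $H=\bigcap_{W\ni o}\overline{R(W)}\subset b\mathbb Z$. This set contains $0$. Lemma 3.1 with $k=2$ gives integers $t_j$ with
$$t_j+H+H\subset\overline{R(B(o,1/j))}.$$
A cluster point $c$ of $(t_j)$ satisfies $c+H+H\subset H$. Thus $c+H$ is a closed subsemigroup of a compact group, and hence a subgroup. It contains $c$, so it equals $H$.

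Put $G=b\mathbb Z/H$, and let $g$ be the image of $1$. Every tail $\{ng:n\ge N\}$ is dense in $G$.

Given an open set $W\ni o$, cover $H$ by finitely many translates, by elements of $R(W)$, of an open neighbourhood supplied by Lemma 3.2. Their union contains the preimage of a neighbourhood $O$ of $0$ in $G$. So $R_3(W)$ contains all large $n$ with $ng\in O$. Lemma 3.1 with $k=3$ now gives:

**(3.1)** For every $\varepsilon>0$ there are nonempty open sets $U,V\subset B(o,\varepsilon)$, integers $t$ and $N_0$, and an open neighbourhood $O$ of $0$ in $G$, such that for $x\in U$ and $y\in V$,
$$\{t\}\cup\{n\ge N_0:(n-t)g\in O\}\subset T_\varepsilon(x,y).$$

Let $K_j$ be the closure of $R(B(o,1/j))g$ in $G$. By compactness, each neighbourhood of $0$ contains some $K_j$. By (3.1), each $K_j$ has nonempty interior. The sets $K_j-K_j$ therefore form a countable neighbourhood base at $0$, and $G$ is metrizable.

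### The phases

Let $\widetilde X$ be the closure of $\{(f^no,ng):n\in\mathbb Z\}$ in $X\times G$, and put $X_\theta=\{x:(x,\theta)\in\widetilde X\}$. These sets cover $X$ and satisfy $fX_\theta=X_{\theta+g}$.

For $\gamma>0$, choose $\eta(\gamma)>0$ such that
$$|ng|\le\gamma\quad\text{for all }n\in R\big(B(o,2\eta(\gamma))\big).\tag{3.2}$$
Then every phase $\theta$ of a point of $B(o,2\eta(\gamma))$ has $|\theta|\le\gamma$. In particular, the only phase of $o$ is $0$. It follows that $(o,0)$ is recurrent in both time directions, so both of its limit sets equal $\widetilde X$.

If a point has two phases, every point in its orbit closure has two phases with the same difference. So points with dense orbit have only one phase, and we have a phase decomposition.

**Lemma 3.3.** *If $z\in X_\zeta$ and one of $D^-(z,f^ao)$, $D^+(z,f^ao)$ is at most $\eta(\gamma)$, then $|\zeta-ag|\le\gamma$.*

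*Proof.* Let $n$ tend to $-\infty$ or $+\infty$, as appropriate, with $f^{a+n}o\to o$. Then $ng\to-ag$. Eventually $f^nz\in B(o,2\eta(\gamma))$, so $|\zeta+ng|\le\gamma$. ∎

**Proposition 3.4.** *For every $\varepsilon>0$ there are $\delta>0$ and $N$ with the following property. If $x\in X_\theta$, $y\in X_{\theta'}$, $n\ge N$ and $|\theta+ng-\theta'|<\delta$, then $n\in T_\varepsilon(x,y)$, with a witness having a phase within $\varepsilon$ of $\theta$.*

*Proof.* Choose $\varepsilon'>0$ with $3\varepsilon'\le\min(\varepsilon,\eta(\varepsilon))$, and apply (3.1) to $\varepsilon'$. Choose $\delta$ so that $O$ contains the $2\delta$-ball. Pick $u=f^{a'}o\in U$ and $v=f^{b'}o\in V$, and put $c=(t+a'-b')g$. Choose $\eta\le\min(\varepsilon',\eta(\delta/4))$ so that the closed $\eta$-balls about $u$ and $v$ lie in $U$ and $V$. Put $N=N_0+2M(\eta)$.

*Step 1: if $n\ge N$ and $|\theta+ng-\theta'-c|<\delta$, then $n\in T_{2\varepsilon'}(x,y)$.*

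The conclusion is a closed condition. So we may assume that $(x,\theta)=(f^ao,ag)$ and $(y,\theta')=(f^bo,bg)$. Take $i\in T_\eta(x,u)$ and $j\in T_\eta(v,y)$, both at most $M(\eta)$, with witnesses $z_1$ and $z_2$. Applying Lemma 3.3 to both halves of each witness gives
$$|(a+i-a')g|\le\delta/2,\qquad |(b'+j-b)g|\le\delta/2.$$
Hence $|(n-i-j-t)g|<2\delta$. Since $f^iz_1\in U$ and $z_2\in V$, (3.1) gives $n-i-j\in T_{\varepsilon'}(f^iz_1,z_2)$. This implies $n\in T_{2\varepsilon'}(x,y)$.

*Step 2: removing the offset $c$.*

Let $z\in X_\zeta$ witness $t\in T_{\varepsilon'}(u,v)$. Put
$$c_-=\zeta-a'g,\qquad c_+=\zeta+tg-b'g,$$
so that $c_+-c_-=c$. The backward orbit of $(u,a'g)$ and the forward orbit of $(v,b'g)$ accumulate at every point of $\widetilde X$. Take corresponding limits along the orbit of $(z,\zeta)$. This shows that, for every $\theta$ and either sign, every point of $X_\theta$ is within $D$-distance $\varepsilon'$ of a point of $X_{\theta+c_\pm}$.

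Now let $x,y,n$ be as in the statement. Replace $x$ by such a point of $X_{\theta+c_+}$, and $y$ by such a point of $X_{\theta'+c_-}$. Step 1 applies to the new pair, so $n\in T_{3\varepsilon'}(x,y)$.

If $x$ lies on the orbit of $o$, the assertion about the phase of the witness follows from Lemma 3.3. In general it follows by approximating $(x,\theta)$ by points $(f^ao,ag)$ and passing to a limit in $\widetilde X$. ∎

*Proof of Theorem A.* We induct on $k$. The case $k=1$ is trivial. Take $\delta',N'$ from Proposition 3.4 for $\varepsilon/2$, and put $\varepsilon'=\min(\varepsilon,\delta')/3$. Take $\delta\le\varepsilon'$ and $N\ge N'$ that work for $(k-1,\varepsilon')$.

Trace the first $k-1$ pieces within $\varepsilon'$ by a point $z'$ having a phase within $\varepsilon'$ of $\theta$. Apply Proposition 3.4 to $f^{b_{k-1}}z'$ and $f^{a_k}x_k$, with $n=a_k-b_{k-1}$. If $z$ is the witness, then $f^{-b_{k-1}}z$ is the required point.

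If $G$ is trivial, Proposition 3.4 implies mixing, and hence weak mixing. If $f$ is weakly mixing, every $R(W)$ contains two consecutive integers. Then (3.2) gives $|g|\le2\gamma$ for all $\gamma$, so $G$ is trivial. ∎

## 4. Proof of Theorem B

Each application of Proposition 3.4 perturbs everything traced so far, and we must prevent these errors from accumulating. We show that an orbit can be recentred at one time by a uniformly small displacement (Lemma 4.3). We then show that this recentring controls the error at later times (Lemma 4.4).

Let $f$ be entropy expansive, and fix $\varepsilon_0>0$ with $h^*(2\varepsilon_0)=0$. A set is *$\rho$-separated* if its pairwise distances exceed $\rho$. We use the following consequence of [Bo, Proposition 2.2].

**(4.1)** For all $\rho,\beta>0$ there is $c$ such that, for every $m$, a $\rho$-separated set of diameter at most $\varepsilon_0$ in $(X,d_{[0,m]})$ has at most $ce^{\beta m}$ elements.

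Gluing improves this to a bound that is independent of $m$.

**Lemma 4.1.** *For every $\rho>0$ there is an integer $C(\rho)$ such that, for every finite or infinite interval $I$, a $\rho$-separated set of diameter at most $\varepsilon_0/2$ in $(X,d_I)$ has at most $C(\rho)$ elements.*

*Proof.* It suffices to treat $I=[0,n]$. Let $E$ be such a set. Put $\eta=\min(\rho/3,\varepsilon_0/4)$ and $M=M(\eta)$. Partition $X$ into $Q$ sets of $d_{[0,M]}$-diameter at most $\varepsilon_0$.

For each $(e_1,\dots,e_k)\in E^k$, glue the segments $(e_i,n)$ with accuracy $\eta$. Record the gaps, and the partition element occupied at the end of each segment. At least $(\#E/MQ)^k$ words have the same record. For some $m\le k(n+M)$, their tracing points form a $\rho/3$-separated set of diameter at most $\varepsilon_0$ in $d_{[0,m]}$. Letting $k\to\infty$ and then $\beta\to0$ in (4.1) gives $\#E\le MQ$. ∎

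Put $r=\varepsilon_0/8$ and $\Gamma_\sigma(x)=\{y:D(x,y)\le\sigma\}$. For $\sigma\le r$, the space $(\Gamma_\sigma(x),D)$ is complete, and it is totally bounded by Lemma 4.1. Hence it is compact.

**Lemma 4.2.** *If $x$ has dense orbit, so does every $y\in\Gamma_r(x)$.*

*Proof.* Let $Y$ be the orbit closure of $y$. Taking limits along the orbit of $(x,y)$ shows that every point of $X$ is within $D$-distance $r$ of a point of $Y$.

Suppose $u\notin Y$. Choose $\rho>0$ with $3\rho<\min(r,d(u,Y))$, and let $M=M(\rho)$. Let $E$ be a maximal $3\rho$-separated subset of $(Y,d_{[0,n]})$.

Then $X$ is covered by $\#E$ sets of $d_{[0,n]}$-diameter at most $\varepsilon_0/2$. Refine this cover by the $f^{-n}$-image of a fixed finite cover by sets of $d_{[0,2M]}$-diameter at most $\varepsilon_0/2$. By Lemma 4.1, every $\rho$-separated set in $d_{[0,n+2M]}$ has at most $C'\#E$ elements, with $C'$ independent of $n$.

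For $e\in E$ and each multiple $j\in[0,n]$ of $M$, glue
$$(e,j),\quad(u,0),\quad(f^je,n-j)$$
with accuracy $\rho$. At least $n\,\#E/M^3$ pairs $(e,j)$ give the same two gaps $(t,t')$. Their tracing points are $\rho$-separated in $d_{[0,n+2M]}$. For equal $j$, this follows from the separation of $E$. For $j<j'$, at time $j+t$ one orbit is within $\rho$ of $u$, while the other is within $\rho$ of $Y$.

Thus $n/M^3\le C'$ for all $n$, a contradiction. ∎

### Recentring

The map $x\mapsto\Gamma_r(x)$ is upper semicontinuous into the compact subsets of $(X,d)$. By Fort's theorem [F], it is continuous in the Hausdorff metric at a residual set of points. Call $p$ **regular** if it is such a continuity point and has dense orbit. Regular points are residual.

Let $p$ be regular and put $\Gamma=\Gamma_r(p)$. Let $E_p$ be the uniform closure of the maps $f^n:(\Gamma,D)\to(X,d)$, $n\in\mathbb Z$. This is a local version of the Ellis semigroup. It is compact by the Arzelà–Ascoli theorem, and it is invariant under composition with $f^{\pm1}$. Every $v\in E_p$ satisfies
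$$D(va,vb)\le D(a,b).$$

Call $y$ a **$p$-companion** of $x$ if $x=vp$ and $y=va$ for some $v\in E_p$ and $a\in\Gamma$. This relation is invariant under $(f\times f)^{\pm1}$.

**Lemma 4.3.** *Let $p$ be regular.*

*(a) For $0<\sigma\le r/2$ and an open set $U\ni p$, there is $L$ such that every $x$ with $d_{[-L,L]}(x,p)\le\sigma$ has a $p$-companion $y\in U$ with $D(x,y)\le\sigma$.*

*(b) If $q$ has dense orbit and $\rho>0$, there is $\kappa>0$ with the following property. If $y$ is a $p$-companion of $x$ and both are within $\kappa$ of $q$, then $D(x,y)\le\rho$.*

*Proof.* We use two standard facts about a compact metric space. A surjective 1-Lipschitz self-map is an isometry, and an isometric self-embedding is surjective.

*Claim 1. If $v\in E_p$ and $vp$ has dense orbit, then $v$ preserves $D$.*

First suppose $vp=p$, and write $v=\lim f^{n_i}|_\Gamma$. By regularity,
$$v\Gamma=\lim f^{n_i}\Gamma=\lim\Gamma_r(f^{n_i}p)=\Gamma,$$
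so $v$ is an isometry. In general, choose a limit $v'$ of maps $f^mv$ with $v'p=p$. Then
$$D(a,b)=D(v'a,v'b)\le D(va,vb)\le D(a,b).$$

*Claim 2. If $v\in E_p$ and $\tau=D(vp,p)\le r/2$, then $va=p$ for some $a\in\Gamma_\tau(p)$.*

By Lemma 4.2, $u=vp$ has dense orbit. So some $v'\in E_p$ has $v'u=p$. Now $D(v'p,p)=D(v'p,v'u)\le\tau$, so $v'p$ also has dense orbit. By Claim 1, both $v$ and $v'$ preserve $D$. Since $\Gamma_\tau(u)\subset\Gamma$, we get isometric embeddings
$$\Gamma_\tau(u)\xrightarrow{\,v'\,}\Gamma_\tau(p)\xrightarrow{\,v\,}\Gamma_\tau(u).$$
Their composition is onto, and $p\in\Gamma_\tau(u)$. This proves the claim.

Suppose (a) fails, with a counterexample $x_L$ for every $L$. Since $p$ has dense orbit, there are $v_L\in E_p$ with $v_Lp=x_L$. Along a subsequence $v_L\to v$, and $D(vp,p)\le\sigma$. Take $a$ from Claim 2. Then $v_La\to p$ and $D(x_L,v_La)\le\sigma$, a contradiction.

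If (b) fails, compactness gives $v\in E_p$ and $a\in\Gamma$ with $vp=va=q$ and $D(p,a)\ge\rho$. This contradicts Claim 1. ∎

### Rigidity

Fix $(p,q)\in\mathcal R$ with both coordinates regular, and put $s=r/4$.

**Lemma 4.4.** *For every $\rho\in(0,s]$ there are $\delta_*>0$ and $L$ such that, for all $n\ge0$, the conditions*
$$x,x'\in B(q,\delta_*),\qquad f^nx\in B(p,\delta_*),\qquad d_{[0,n+L]}(x,x')\le s$$
*imply $d_{[0,n]}(x,x')\le\rho$.*

*Proof.* By Lemma 4.3(b), choose $\kappa\in(0,\rho/4]$ such that a point and a $p$-companion of it, both within $2\kappa$ of $q$, are at $D$-distance at most $\rho/2$. Put
$$K=C(\kappa/2),\qquad\eta=\kappa/(12K).$$
Take $U,V,t,w$ from Lemma 2.1 for $\eta$. Choose $L$ so that Lemma 4.3(a) holds for $U$ with both $\sigma=2\eta$ and $\sigma=2s$. Choose $\delta_*\le\eta$ so that $B(q,\delta_*)\subset V$, and so that points at distance less than $\delta_*$ have $d_{[-L,L]}$-distance at most $\eta$.

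Suppose $x,x',n$ satisfy the hypotheses but not the conclusion. Then $n>L$, since $d_{[0,L]}(x,x')\le2\eta\le\rho$. Put $\ell=t+n$. For $y\in U$ we have
$$d_{[-L,L]}(f^\ell(y*x),p)\le2\eta,\qquad d_{[-L,L]}(f^\ell(y*x'),p)\le2\eta+s\le2s.$$
So $f^\ell(y*x)$ and $f^\ell(y*x')$ have $p$-companions $A(y)$ and $A'(y)$ in $U$, at $D$-distance at most $2\eta$ and $2s$ from them respectively. This defines two maps $A,A':U\to U$.

Define an $\ell$-periodic reference sequence $\xi$ by
$$\xi_m=f^{m+\ell}w\quad(-\ell<m<-n),\qquad \xi_m=f^{m+n}x\quad(-n\le m\le0).$$
We have three estimates.

1. The point $f^mA(y)$ is within $3\eta$ of $\xi_m$ for $-\ell<m\le0$, and within $3\eta$ of $f^{m+\ell}y$ for $m\le-\ell$.
2. The same holds for $A'(y)$, with $4s$ in place of $3\eta$.
3. For some $m\in[-n,0]$ we have $d(f^mA'(y),\xi_m)>\kappa$.

The first two follow from the triangle inequality. Suppose the third fails. Then $b=f^{-n}A'(y)$ satisfies $d_{[0,n]}(b,x)\le\kappa$. It is a $p$-companion of $b'=f^t(y*x')$, and both points are within $2\kappa$ of $q$. So $D(b,b')\le\rho/2$. This gives $d_{[0,n]}(x,x')\le\kappa+\rho/2+\eta\le\rho$, contrary to assumption.

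Now consider the $K+1$ points
$$y_j=A^jA'A^{K-j}(p),\qquad0\le j\le K.$$
On $I=(-(K+1)\ell,0]$, all their orbits follow $\xi$ within $4s+3K\eta\le5s$. So their $d_I$-diameter is at most $10s<\varepsilon_0/2$.

Somewhere on $(-(j+1)\ell,-j\ell]$, the orbit of $y_j$ differs from $\xi$ by more than $\kappa-3K\eta=3\kappa/4$. On that interval, the orbit of every $y_i$ with $i>j$ follows $\xi$ within $3K\eta=\kappa/4$. The $K+1$ points are therefore $\kappa/2$-separated in $d_I$. This contradicts $K=C(\kappa/2)$. ∎

### Completion of the proof

**Constants independent of $k$.** Given $\varepsilon$, put $\rho=\min(\varepsilon,s)/2$, and take $\delta_*$ and $L$ from Lemma 4.4. Choose $\eta>0$ with $3\eta<\min(\delta_*,\rho)$. Take $\delta\le\varepsilon$ and $N_1$ from Theorem A for three pieces and accuracy $\eta$. Choose $S$ so that any $S$ consecutive multiples of $g$ meet every open ball of radius $\delta/2$ in $G$. Put
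$$N=2N_1+S+L.$$

Let $(x_i,[a_i,b_i])_{i=1}^k$ be $N$-spaced and $(\theta,\delta)$-aligned. Write $\theta_p$ and $\theta_q$ for the unique phases of $p$ and $q$.

**An anchor in the remote past.** Choose $\gamma_k\in(0,\delta_*]$ so that all phases of points of $B(q,\gamma_k)$ are within $\delta/2$ of $\theta_q$. For $i=k,\dots,1$, make the following choices in turn.

* Take $L_i$ from Lemma 4.3(a) for the regular point $q$, with $\sigma=2\eta$ and $U=B(q,\gamma_i)$.
* Take $\gamma_{i-1}\in(0,\gamma_i]$ so that $d_{[-L_i,L_i]}(z,q)\le\eta$ for all $z\in B(q,\gamma_{i-1})$.

Let $L^*=\max L_i$. Translating the specification in time changes $\theta$ by a multiple of $g$. So we may assume that
$$a_1\ge L^*+N_1,\qquad|\theta-\theta_q|<\delta/2.$$
Choose $T_i\in[b_i+N_1,b_i+N_1+S)$ with $|\theta_p-T_ig-\theta|<\delta$. Put $e_0=L^*$ and $e_i=T_i+L$. Then $a_i-e_{i-1}\ge N_1$ for $1\le i\le k$.

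**Adding one piece at a time.** We construct points $z_i\in B(q,\gamma_i)$, starting from $z_0=q$. Given $z_{i-1}$, the specification
$$(z_{i-1},[-L^*,e_{i-1}]),\qquad(x_i,[a_i,b_i]),\qquad(f^{-T_i}p,\{T_i\})$$
is $N_1$-spaced and $(\theta,\delta)$-aligned. Let $z'$ trace it within $\eta$. Then $d_{[-L_i,L_i]}(z',q)\le2\eta$. By Lemma 4.3(a), there is $z_i\in B(q,\gamma_i)$ with $D(z_i,z')\le2\eta$. Thus
$$d_{[0,e_{i-1}]}(z_i,z_{i-1})\le3\eta,\qquad d_{[a_i,b_i]}(z_i,x_i)\le3\eta,\qquad f^{T_i}z_i\in B(p,\delta_*).$$

**The errors do not accumulate.** We claim that $d_{[0,T_i]}(z_i,z_k)\le\rho$ for $1\le i\le k$. This is trivial for $i=k$. Suppose it holds for $i+1$. Since $e_i=T_i+L\le T_{i+1}$,
$$d_{[0,T_i+L]}(z_i,z_k)\le3\eta+\rho\le s.$$
Lemma 4.4, with $x=z_i$, $x'=z_k$ and $n=T_i$, gives the claim for $i$.

So $z_k$ traces the specification within $\rho+3\eta\le\varepsilon$. Its phases are within $\delta\le\varepsilon$ of $\theta$. This proves the first assertion of Theorem B.

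**The converse.** Suppose $\delta$ and $N$ work for $\varepsilon$ and all $k$, and choose $S$ as above. Given segments $(x_i,n_i)$, pick phases $\theta_i$ of the points $x_i$. Choose starting times $s_1=0,s_2,\dots$ successively, with gaps in $[N,N+S]$, so that $|\theta_i-s_ig-\theta_1|<\delta$. The specification $(f^{-s_i}x_i,[s_i,s_i+n_i])$ is then $(\theta_1,\delta)$-aligned, and hence is $\varepsilon$-traced. So $f$ has gluing.

The last assertion of Theorem B is the case $G=\{0\}$. ∎

## 5. Proof of Theorem C

### 5.1 The system

Write $\star=-1$. Give $(\{\star\}\cup[0,1])^{\mathbb Z}$ the metric $\sup_i2^{-|i|}|x_i-y_i|$, and let $f$ be the left shift.

A *run* is a maximal nonempty interval of positions that do not carry $\star$. An *$n$-run* is a run of finite length $n$. An *$n$-chain* is a finite sequence of $n$-runs whose first positions are $i,i+2n,i+4n,\dots$.

Let $X$ consist of the sequences satisfying two conditions.

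* **(X1)** The sequence is constant on each run. This value, the *height* of the run, lies in $\frac1n\mathbb Z$ for an $n$-run.
* **(X2)** An $n$-chain whose largest height is $h<1$ has at most $2^{nh}$ runs.

Condition (X1) is closed. Among sequences satisfying (X1), a finite run and its exact height persist under small perturbations. So $X$ is compact, and it is clearly invariant.

**Specification fails.** Let $y\in X$ have a single run, at $[0,n-1]$, of height $0$. The specification
$$(f^{-2nj}y,\ [2nj-1,\,2nj+n]),\qquad0\le j\le2^n,$$
is $(n-1)$-spaced. A point tracing it within $1/2$ would contain an $n$-chain of $2^n+1$ runs, all of height at most $1/2$. This violates (X2), and $n$ is arbitrary.

### 5.2 Mixing and gluing

Fix $\varepsilon>0$. Choose $n_0\ge\max(2,1/\varepsilon)$ such that $9n^2\le2^{\varepsilon n}$ for all $n\ge n_0$. Let $u_1,\dots,u_k$ be nonempty finite words occurring in points of $X$.

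We modify each $u_j$ to a word $w_j$ in two steps. First, add $n_0$ copies of its first letter on the left, and $n_0$ copies of its last letter on the right. Second, in each run of length $n\ge n_0$ of the resulting word, replace the height $h$ by
$$\min\{1,\lceil n(h+\varepsilon)\rceil/n\}.$$
No letter changes by more than $2\varepsilon$. At most two runs of $w_j$ touch its ends, and these have length greater than $n_0$. The other runs, called *inner*, come from complete runs of the point containing $u_j$.

For integers $t_j\ge n_0$, put
$$z=\star^\infty\,w_1\star^{t_2}w_2\cdots\star^{t_k}w_k\,\star^\infty .$$

**Lemma 5.1.** *If, for every $n\ge n_0$, each $n$-chain in $z$ meets at most $3n^2$ of the words $w_j$, then $z\in X$.*

*Proof.* Condition (X1) holds by construction. Consecutive runs of an $n$-chain have exactly $n$ positions between them. So for $n<n_0$, an $n$-chain lies in one word and consists of unchanged inner runs. It therefore satisfies (X2).

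Let $n\ge n_0$, and consider an $n$-chain with largest height $h<1$. Before modification, all its runs had height at most $h-\varepsilon$. In particular $h\ge\varepsilon$. Its inner runs in a given $w_j$ come from an $n$-chain of a point of $X$. So it has at most
$$2^{n(h-\varepsilon)}+2\le3\cdot2^{n(h-\varepsilon)}$$
runs in $w_j$. In total it has at most $9n^22^{n(h-\varepsilon)}\le2^{nh}$ runs. ∎

For $k=2$, the hypothesis holds for every $t_2\ge n_0$. Hence $f$ is mixing.

For general $k$, we show that the hypothesis can be met with all $t_j\in\{n_0,n_0+1\}$.

For each $n\ge n_0$, list in order the indices $j$ for which $w_j$ contains an $n$-run. Delete the first index. Cut the remaining list into consecutive *groups of level $n$*, each of size $n^2$, and discard an incomplete last group.

An index belongs to at most one group of each level. So every family $\mathcal F$ of groups satisfies
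$$\#\mathcal F=\sum_{J\in\mathcal F}\sum_{j\in J}\frac1{\#J}\le\#\Big(\bigcup\mathcal F\Big)\sum_{n\ge2}\frac1{n^2}\le\#\Big(\bigcup\mathcal F\Big).$$
By Hall's marriage theorem, the groups have distinct representatives.

Choose $t_2,t_3,\dots$ in order. If $j$ represents a group of level $n$, choose $t_j\in\{n_0,n_0+1\}$ so that the first $n$-run of $w_j$ does not start exactly $2n$ positions after the start of the preceding $n$-run. This excludes at most one value. If $j$ represents no group, put $t_j=n_0$.

No $n$-run fits between consecutive runs of an $n$-chain. So the words met by an $n$-chain are consecutive among the words containing an $n$-run. By our choice of gaps, none of them except possibly the first represents a group of level $n$. Any $2n^2$ consecutive indices of the shortened list contain a whole group. The chain therefore meets at most $2n^2+1\le3n^2$ words, and $z\in X$.

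To glue segments $(x_j,m_j)$ within $2\varepsilon$, choose $R$ with $2^{1-R}\le\varepsilon$, and take $u_j$ to be the word of $x_j$ on $[-R,m_j+R]$. The resulting gaps are bounded in terms of $\varepsilon$ alone. So $f$ has gluing.

### 5.3 Smooth realization

**Lemma 5.2.** *There are a continuous injection $\Phi:X\to[-2,2]^8$ and $C^\infty$ maps $P_\pm:\mathbb R^8\to\mathbb R^8$ with $\Phi\circ f^{\pm1}=P_\pm\circ\Phi$.*

*Proof.* The coding is modelled on the anti-integrable limit of Aubry and Abramovici [AA]. We use the maximum norm.

*Coding the blocks.* Cut $x\in X$ immediately before every $\star$. Index the resulting blocks by an interval $J\subset\mathbb Z$, with block $0$ containing position $0$. Any endpoint of $J$ corresponds to an infinite block.

Let $\ell_j\in\{1,2,\dots,\infty\}$ be the length of block $j$. Let $h_j$ be the height of its run, with $h_j=0$ if it has none. Put
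$$c_j=(1/\ell_j,h_j),\qquad\mu_\ell=\frac1{100\ell^2},\qquad\mu_\infty=0.$$
For finite $\ell$, the set $\mathcal C_\ell$ of possible codes $c_j$ of blocks of length $\ell$ has at most $\ell$ elements. Each is at distance at least $1/(2\ell^2)$ from every other possible code. So the closed balls of radius $8\mu_\ell$ about the points of $\mathcal C_\ell$, over all finite $\ell$, are pairwise disjoint and miss $\{0\}\times\mathbb R$.

By the contraction principle, the equations
$$y_j=c_j+\mu_{\ell_j}(y_{j-1}+y_{j+1})\quad(j\in J),\qquad y_j=0\quad(j\notin J)\tag{5.1}$$
have a unique bounded solution with $y_j\in\mathbb R^2$. For $j\in J$ it satisfies $|y_j|\le2$ and $|y_j-c_j|\le4\mu_{\ell_j}$. In particular, $y_j$ determines $c_j$.

Let $k,m\in\{0,1,\dots,\infty\}$ be the numbers of positions of block $0$ to the left and to the right of position $0$. With $2^{-\infty}=0$, define
$$\Phi(x)=\big(y_0,\ 2^{-k}y_{-1},\ 2^{-m}y_1,\ 2^{-k},\ 2^{-m}\big).$$

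*Continuity.* Suppose $x^{(i)}\to x$. Then $2^{-k}$ and $2^{-m}$ converge to their values for $x$. So do $c_j$ and $\mu_{\ell_j}$, for every index $j\in J$ of a block of $x$. Since $\mu_{\ell_j}=0$ at endpoints of $J$, every pointwise limit of $(y_j^{(i)})_{j\in J}$ solves (5.1) for $x$. Hence $y^{(i)}_j\to y_j$ for $j\in J$. If $-1\notin J$ then $k=\infty$, and if $1\notin J$ then $m=\infty$. It follows that $\Phi(x^{(i)})\to\Phi(x)$.

*Smoothness of the dynamics.* Let $\chi$ be a smooth function on $\mathbb R^2$ that equals $1$ on the closed ball of radius $4$ and is supported in the ball of radius $8$. Define
$$b(y)=\sum_{\ell<\infty}\sum_{c\in\mathcal C_\ell}2^{1-\ell}\chi\Big(\frac{y-c}{\mu_\ell}\Big),$$
$$Q(y,y')=\sum_{\ell<\infty}\sum_{c\in\mathcal C_\ell}2^{1-\ell}\chi\Big(\frac{y-c}{\mu_\ell}\Big)\Big(\frac{y-c}{\mu_\ell}-y'\Big).$$
On compact sets, each derivative of the $\ell$-th term is bounded by $2^{-\ell}$ times a polynomial in $\ell$. So $b$ and $Q$ are $C^\infty$. By (5.1), for every $j\in J$, including those with $\ell_j=\infty$,
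$$b(y_j)=2^{1-\ell_j},\qquad Q(y_j,y_{j\mp1})=2^{1-\ell_j}y_{j\pm1}.$$
Writing $\Phi(x)=(y,u,v,\alpha,\beta)$, we obtain
$$\Phi(fx)=\begin{cases}(y,\,u/2,\,2v,\,\alpha/2,\,2\beta)&\text{if }\beta\le\frac12,\\ (v,\,y,\,Q(v,y),\,1,\,b(v))&\text{if }\beta=1,\end{cases}$$
$$\Phi(f^{-1}x)=\begin{cases}(y,\,2u,\,v/2,\,2\alpha,\,\beta/2)&\text{if }\alpha\le\frac12,\\ (u,\,Q(u,y),\,y,\,b(u),\,1)&\text{if }\alpha=1.\end{cases}$$
These cases are exhaustive. Smooth cutoffs in $\beta$ and $\alpha$ give $P_+$ and $P_-$.

*Injectivity.* The vector $\Phi(x)$ determines $x_0$: this letter is $\star$ if $k=0$, and $h_0$ otherwise. Through $P_\pm$, it also determines every $\Phi(f^nx)$. Hence it determines $x$. ∎

Regard $[-2,2]^8$ as a subset of $\mathbb T^8=(\mathbb R/10\mathbb Z)^8$. Multiply $P_++P_-$ by a smooth cutoff that equals $1$ on this cube and is supported in $[-3,3]^8$. This gives a smooth map $P:\mathbb T^8\to\mathbb T^8$. The map
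$$F(\xi,\xi')=(\xi',\,P(\xi')-\xi)$$
is a volume-preserving $C^\infty$ diffeomorphism of $\mathbb T^{16}$. The embedding $\Psi(x)=(\Phi(f^{-1}x),\Phi(x))$ satisfies $F\circ\Psi=\Psi\circ f$. Mixing, gluing and specification are conjugacy invariants, so $\Lambda=\Psi(X)$ proves Theorem C. ∎

## 6. Proof of Corollary D

**1.** Such diffeomorphisms are entropy expansive, by Liao, Viana and Yang [LVY]. Entropy expansiveness passes to compact invariant sets, so Theorem B applies.

**2.** Choose $\varepsilon>0$ such that $D(x,y)\le\varepsilon$ implies $x=y$. Take $\delta$ and $N$ from Proposition 3.4. If $|mg|<\delta$, there is $z$ with
$$D^-(z,o)\le\varepsilon,\qquad D^+(f^Nz,f^{N+m}o)\le\varepsilon.$$
By expansiveness, $z$ is backward asymptotic to $o$ and forward asymptotic to $f^mo$. Lemma 3.3, applied to distant iterates, shows that any phase of $z$ equals both $0$ and $mg$. Thus $|mg|<\delta$ implies $mg=0$. So $G$ is discrete, and hence finite.

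Expansive homeomorphisms are entropy expansive [Bo]. Apply Theorem B with any accuracy smaller than the least positive distance in $G$. It shows that sufficiently spaced specifications with all points in $X_\theta$ are traced by points of $X_\theta$. This gives specification for $f^{\#G}$ on $X_\theta$.

**3.** If $2^f$ has gluing, then $f$ is mixing and has gluing, by [ACCC].

Conversely, suppose $f$ is mixing and has gluing, so that $G$ is trivial. Given $\varepsilon$, take $N$ from Theorem A for three pieces and accuracy $\varepsilon/2$. Let $(A_i,n_i)_{i=1}^k$ be segments for $2^f$. Choose $x_i\in A_i$, and glue the segments $(x_i,n_i+N)$ within $\varepsilon/2$ by a point $z$, with starting times $s_i$. Put
$$A=\{z':\text{ for every }i\text{ there is }y\in A_i\text{ with }d_{[0,n_i]}(f^{s_i}z',y)\le\varepsilon\}.$$
This set is compact and contains $z$. For any $i$ and any $y\in A_i$, the specification
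$$(z,[0,s_{i-1}+n_{i-1}]),\qquad(f^{-s_i}y,[s_i,s_i+n_i]),\qquad(z,[s_{i+1},s_k+n_k])$$
is $N$-spaced. Here the first piece is omitted if $i=1$, and the last if $i=k$. A point tracing it within $\varepsilon/2$ lies in $A$ and follows $y$ on the $i$-th segment.

Hence the Hausdorff distance between $f^{s_i+l}A$ and $f^lA_i$ is at most $\varepsilon$ for $0\le l\le n_i$. The gaps are at most $N+M(\varepsilon/2)$, so $2^f$ has gluing.

Finally, specification for $2^f$ implies specification for $f$, by tracing singletons. For the system of Theorem C, the induced map therefore has gluing but not specification. ∎
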